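# The last pending move: a short proof that multi-bracketed games model tensorial logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melliès and Tabareau showed that families of pointed multi-bracketed Conway games form a model of tensorial logic with affine and exponential modalities. We give a short, elementary proof. It rests on one observation: a strategy is well-bracketed exactly when the last pending move of each of its plays is never Opponent's. Composition, tensor, negation and the affine modality then need no counting. The exponential is obtained by restricting a symmetric strategy to the plays that open copies in order.

## 1. Previous proofs and what is new

The main theorem of Melliès and Tabareau [1, Proposition 3] says that $\mathrm{Fam}(\mathcal B^\bullet)$ is a model of tensorial logic. The proofs known to me have three main ingredients.

- **Composition.** For closure of well-bracketed strategies under composition, [1] refers to Tabareau [2]. That proof takes a minimal offending interaction and splits into cases according to its hidden payoff. It then takes a minimal suffix and applies axioms on the payoff function.
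- **The exponential.** Its cofreeness is stated in [1]. In [2] it comes from a commutative version of Dubuc's free monoid construction. Melliès, Tabareau and Tasson [3] use a sequential limit of equalizers, all of which must exist and be preserved by the tensor. Gowers and Laird [4] use sequoidal categories. Geoffroy, Tasson and Walch [5] give a criterion for an already constructed exponential to be cofree.
- **Families.** The structure is lifted to families in [1] through the theory of pseudo-commutative 2-monads [6].

The later article [7] treats a different model, with payoffs on positions.

The new simplification is to replace the bracketing condition, which involves two counters on every subpath, by a test on one move (Lemma 1). One four-sentence argument then gives closure under both composition and tensor (Lemma 3). The same test gives the affine adjunction and the negation, including negation of arbitrary families, which [1] leaves implicit. The exponential and the passage to families are treated directly. The proof of the theorem uses no payoff inequalities, limit constructions, sequoids or 2-monads.

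Several ideas are borrowed. The minimal suffix in [2] is a precursor of the last pending move. Lemma 2 is the classical argument for composing strategies [8, 9]. Renumbering copies is standard [10], as are lifting maps of games to copycats [11] and the families construction [12]. Testing maps into $!A$ against tensor powers comes from [2, 3] and is isolated in [5, Lemma 28].

Every fact about games is proved below. Beyond elementary category theory, we use only Fox's observation [13]: *in the category of commutative comonoids of a symmetric monoidal category, the tensor is a cartesian product and the unit is terminal.*

## 2. Definitions and statement

Composition is written $f;g$, in diagrammatic order.

### Games and strategies

A *game* is a rooted directed graph whose edges, the *moves*, have polarity O or P. Each vertex has a finite set of polarized *queries*, and the root has none. Each move carries a polarity-preserving partial injection, its *residual map*, from the queries at its source to those at its target.

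A move *initiates* the queries outside the image of this map, and these must have its own polarity. It *complies with* the queries outside the domain, and these must have the opposite polarity. Parallel paths must induce the same residual map.

A *play* is any path from the root. A *strategy* is a set $\sigma$ of even-length plays with polarities OP…OP that contains the empty play $\varepsilon$, is closed under even prefixes, and is deterministic: $smn,smn'\in\sigma$ implies $n=n'$.

For a path $t$, let $\kappa^+(t)$ and $\kappa^-(t)$ count the P-queries and O-queries at its end that were initiated during $t$. A strategy is *well-bracketed* if
$$\kappa^+(t)=0\ \Longrightarrow\ \kappa^-(t)=0 \tag{WB}$$
whenever $t$ is a suffix of one of its plays and begins with an O-move.

These notions depend only on the tree of plays and the queries along it. We therefore identify a game with its tree unfolding and describe constructions by their plays.

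- $A^*$ is $A$ with all polarities reversed.
- The plays of $A\otimes B$ are the interleavings of a play of $A$ and a play of $B$. The unit $1$ has no moves.
- The plays of $!A$ are the interleavings of finitely many plays of $A$, each beginning with an O-move. These *copies* are numbered in the order in which they are opened.

In $A\otimes B$ and $!A$, the queries are those of the components.

The category $\mathcal B$ has games as objects and well-bracketed strategies on $A^*\otimes B$ as morphisms $A\to B$. Composition is recalled in Section 3. A game is *negative* if all its initial moves are O-moves. Negative games form the full subcategory $\mathcal B^-$.

### Pointed games

A game $A$ is *pointed* if it has a unique initial move $a$, this is a P-move, and every possible second move is an O-move. A strategy on $A^*\otimes B$, with $A,B$ pointed, is *transverse* if it contains the play $ab$. Pointed games and well-bracketed transverse strategies form the category $\mathcal B^\bullet$.

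This spells out two conventions of [1]: second moves belong to O, and transverse strategies do answer $a$. Both are required by the identification made there of $\mathcal B^-$ with the affine pointed games. Without either one, the unit would not be terminal among those games.

The constructions on pointed games are as follows.

- $A\odot B$ is $A\otimes B$ with $a$ and $b$ merged into one initial move $\langle a,b\rangle$, which initiates the queries of both.
- $A^\circ$ is the negative game obtained by deleting $a$, the queries it initiates, and their residuals.
- For negative $N$, the pointed game ${\uparrow}N$ is $N$ prefixed by a P-move that initiates no query.
- The modalities are $!_wA={\uparrow}(A^\circ)$ and $!_eA={\uparrow}\,!(A^\circ)$.
- For a family $Y=(Y_j)$ of pointed games, $\neg Y$ begins with a P-move $\nu$ that initiates one query. It continues as any one of the games $Y_j^*$, whose initial move complies with that query. For a singleton family this is the negation of [1].

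For a category $\mathcal C$, the objects of $\mathrm{Fam}(\mathcal C)$ are set-indexed families of objects, and
$$\mathrm{Fam}(\mathcal C)(X,Y)=\prod_i\coprod_j\mathcal C(X_i,Y_j). \tag{1}$$

A *resource modality* on a symmetric monoidal category $\mathcal A$ is a strong symmetric monoidal functor $\mathcal M\to\mathcal A$ with a right adjoint. It is *affine* if the unit of $\mathcal M$ is terminal. It is *exponential* if, in addition, the tensor of $\mathcal M$ is a cartesian product.

**Theorem.** *The category $\mathcal F=\mathrm{Fam}(\mathcal B^\bullet)$ is a model of tensorial logic. That is:*

1. *It is symmetric monoidal under $X\odot Y=(X_i\odot Y_j)_{i,j}$, and has coproducts over which $\odot$ distributes.*
2. *It has an affine and an exponential modality, whose comonads are $!_w$ and $!_e$ applied componentwise.*
3. *The operation $\neg$, with values in singleton families, is a contravariant functor, and there are bijections*
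$$\mathcal F(X\odot Y,\neg Z)\cong\mathcal F(X,\neg(Y\odot Z))$$
*natural in $X,Y,Z$.*

## 3. The last pending move

Call an occurrence of a move in a play *pending* if some query it initiates still has a residual at the end of the play. This property is local: a move in a component of $A\otimes B$ or $!A$ is pending exactly when it is pending in the play of that component. Duality does not affect it.

**Lemma 1.** *A strategy is well-bracketed if and only if, in each of its plays, the last pending move, if there is one, is a P-move.*

*Proof.* Condition (WB) says that if $t$ contains a pending O-move, then it contains a pending P-move. If the last pending move is an O-move, the suffix starting there violates this. If it is a P-move, every suffix containing a pending move contains that P-move. If nothing is pending, the condition is vacuous. ∎

We treat composition and tensor together. A *network* is a finite collection of strategies, each on a finite tensor product of games. Some disjoint pairs of factors $W,W^*$, belonging to different strategies, are joined into *internal wires*. The remaining factors are *external wires*, which lead to one further participant, the *environment*. A wire of type $W\otimes W'$ may be regarded as two wires.

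Each move on a wire has a sender and a receiver: a strategy sends its P-moves and receives its O-moves. A *run* is a finite sequence of moves on the wires such that:

- its restriction to the wires of each strategy is a play of that strategy;
- its restriction to the external wires, the *external play*, alternates and starts with O if nonempty.

The *value* of a network is the set of external plays of its runs. The composite $\sigma;\tau$ is the value of $\sigma$ and $\tau$ joined along their common game. The tensor $\sigma\otimes\tau$ is their value with no internal wire. The *copycat* $\mathrm{id}_A$ answers each move on one side of $A^*\otimes A$ by the same move on the other side.

**Lemma 2.** *The value of a network is a strategy. It is unchanged by inserting a copycat on a wire, or by replacing a group of strategies, with all the wires between them, by its value.*

*Proof.* In a run, each participant alternates between sending and receiving. Call a participant *active* when it is its turn to send. Initially only the environment is active. Each move deactivates its sender and activates its receiver, so exactly one participant is active at any time. At the end it is the environment, because plays of strategies have even length.

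A run is therefore a sequence of *rounds*, each consisting of an external O-move, some internal moves, and an external P-move. Cutting after a round gives a run. Since the active strategy is deterministic, a round is determined by its first move and the earlier rounds. Hence the value is a strategy.

An inserted copycat immediately resends each move it receives, so it only doubles the moves on its wire.

Now consider a group. In a run, activity alternately enters and leaves the group, so the restriction to the group's wires is a run of the group. Erasing the group's internal moves thus gives a run of the reduced network. Conversely, take a run of the reduced network, and a run of the group witnessing the play of the new strategy. Each move received by that strategy is immediately followed by its answer. Insert between them the internal moves of the corresponding round. This gives a run of the original network with the same external play. ∎

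**Lemma 3.** *The value of a network of well-bracketed strategies is well-bracketed.*

*Proof.* Take a run whose external play has a pending move, and let $m$ be the last move of the whole run that is pending on its wire. Then $m$ is also the last pending move in the play seen by its receiver. By Lemma 1, this receiver cannot be one of the strategies, so it is the environment. Thus the last pending move of the external play is the P-move $m$, and Lemma 1 applies. ∎

Copycat is well-bracketed, since each pending O-move is followed by its pending copy. Lemma 2 gives the identity laws. It also gives associativity of composition and tensor, and the interchange law, because in each case both sides are the value of one network. Clearly $\mathrm{id}_A\otimes\mathrm{id}_B=\mathrm{id}_{A\otimes B}$.

The associators, unitors and symmetries are copycats along the evident relabellings of moves. By Lemma 2, composing with them only relabels moves, so they are natural and coherent. Thus $\mathcal B$ and $\mathcal B^-$ are symmetric monoidal categories.

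The unit $1$ is terminal in $\mathcal B^-$, because O has no initial move in $N^*$ when $N$ is negative.

## 4. The exponential

A *renaming* $h:B\rightsquigarrow A$ is a map from plays of $B$ to plays of $A$ such that:

- $h$ preserves length, prefixes and polarities;
- the $i$th move of $h(s)$ is pending exactly when the $i$th move of $s$ is;
- $h(sm)=h(sm')$ implies $m=m'$ for P-moves $m,m'$.

Renamings compose, and they can be tensored by acting on each component of an interleaving. For $\sigma:X\to A$, put
$$h^{-1}\sigma=\{s:(\mathrm{id}\otimes h)(s)\in\sigma\}.$$
This is a morphism $X\to B$. The last condition gives determinism, and Lemma 1 gives well-bracketing. Put $\hat h=h^{-1}\mathrm{id}_A:A\to B$.

Taking an inverse image on an external wire commutes with taking the value of a network, since all other wires are untouched. In particular, $\sigma;h^{-1}\mathrm{id}=h^{-1}(\sigma;\mathrm{id})$. Hence
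$$\sigma;\hat h=h^{-1}\sigma,\qquad \hat h;\hat k=\widehat{h\circ k},\qquad \hat h\otimes\hat k=\widehat{h\otimes k}. \tag{2}$$
The structural isomorphisms of $\mathcal B$ are themselves of the form $\hat h$.

Fix a negative game $A$. Numbering all opened copies in order of opening defines maps
$$\mu:\ !A\otimes{!A}\rightsquigarrow{!A},\qquad r_n:A^{\otimes n}\rightsquigarrow{!A}\quad(n\ge0).$$
They are renamings, because a P-move always lies in a copy that is already open, and distinct open copies get distinct numbers.

The order of opening does not depend on any previous numbering. So $\mu$ is associative and commutative with unit $r_0$, and $\mu\circ(r_m\otimes r_n)=r_{m+n}$. Put $p_n=\hat r_n$. By (2), $!A$ is a commutative comonoid with comultiplication $\hat\mu$ and counit $p_0$.

Write $\delta_n$ for the $n$-fold comultiplication of any comonoid, so that $\delta_0$ is its counit. Then (2) and induction give
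$$\delta_2;(p_m\otimes p_n)=p_{m+n},\qquad p_n=\delta_n;p_1^{\otimes n}. \tag{3}$$
Every play of $!A$ is in the image of some $r_n$. By (2), a morphism into $!A$ is therefore determined by its composites with the $p_n$. Likewise, a morphism into $!A\otimes{!A}$ is determined by its composites with the $p_m\otimes p_n$.

**Lemma 4.** *Let $C$ be a commutative comonoid in $\mathcal B^-$ and let $f:C\to A$. There is a unique comonoid morphism $f^\dagger:C\to{!A}$ with $f^\dagger;p_1=f$.*

*Proof.* Put $f_n=\delta_n;f^{\otimes n}:C\to A^{\otimes n}$. By (3), any solution satisfies
$$f^\dagger;p_n=f_n\quad\text{for all }n. \tag{4}$$
This proves uniqueness. For existence we use two facts.

(a) The set $f_n$ is invariant under permutations of the $n$ factors, because $C$ is commutative.

(b) The set $f_n$ consists of the plays of $f_{n+1}$ that avoid the last factor. Indeed, by (2) these plays form $f_{n+1};(\mathrm{id}\otimes w)$, where $w:A\to1$ is the unique morphism. Since $1$ is terminal, $f;w=\delta_0$, and the counit law gives $f_n$.

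A play of $C^*\otimes{!A}$ can be read as a play of $C^*\otimes A^{\otimes n}$ for all large $n$. Put it in $f^\dagger$ if it then belongs to $f_n$. By (b), the choice of $n$ does not matter. Any two plays of $f^\dagger$, with their even prefixes, lie in a common $f_n$. So $f^\dagger$ is a well-bracketed strategy.

On each individual play, $r_n$ acts by a permutation of the factors. By (a), $r_n^{-1}f^\dagger=f_n$, which is (4). The case $n=1$ gives $f^\dagger;p_1=f$, and the case $n=0$ says that $f^\dagger$ preserves the counit. Finally,
$$f^\dagger;\delta_2;(p_m\otimes p_n)=f_{m+n}=\delta_2;(f_m\otimes f_n)=\delta_2;(f^\dagger\otimes f^\dagger);(p_m\otimes p_n)$$
for all $m,n$. Hence $f^\dagger$ preserves comultiplication. ∎

Let $\mathcal M$ be the category of commutative comonoids in $\mathcal B^-$. It is cartesian by Fox's observation. Lemma 4 says that the symmetric monoidal forgetful functor $\mathcal M\to\mathcal B^-$ has right adjoint $!$.

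## 5. Pointed games

A transverse strategy on $A^*\otimes B$ has the form
$$\sigma=\{\varepsilon\}\cup\{a\,b\,s:s\in\sigma^\circ\},$$
where $\sigma^\circ$ is an arbitrary strategy on $(A^\circ)^*\otimes B^\circ$. By Lemma 1, $\sigma$ is well-bracketed exactly when both of the following hold:

(i) $\sigma^\circ$ is well-bracketed.

(ii) If $s\in\sigma^\circ$ has no pending move and $a$ is pending in $a\,b\,s$, then so is $b$.

A nonempty run of transverse strategies $\sigma:A\to B$ and $\tau:B\to C$ consists of $abc$ followed by a run of $\sigma^\circ$ and $\tau^\circ$. Copycat is transverse, and $\mathrm{id}^\circ=\mathrm{id}$. So $\mathcal B^\bullet$ is a subcategory of $\mathcal B$, and $(-)^\circ:\mathcal B^\bullet\to\mathcal B^-$ is a faithful functor.

**Tensor.** For $\sigma:A\to B$ and $\tau:A'\to B'$, define $\sigma\odot\tau$ by $(\sigma\odot\tau)^\circ=\sigma^\circ\otimes\tau^\circ$. Condition (i) holds by Lemma 3. For (ii), suppose that $s$ has no pending move and $\langle a,a'\rangle$ is pending. Then $a$ or $a'$ is pending. By (ii) for $\sigma$ or $\tau$, so is $b$ or $b'$, and hence so is $\langle b,b'\rangle$.

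Take ${\uparrow}1$ as unit, and the copycats along the evident relabellings as structural isomorphisms. The faithful functor $(-)^\circ$ sends these data to the symmetric monoidal structure of $\mathcal B^-$. So they satisfy all the required equations.

**Modalities.** When the source is ${\uparrow}N$, its initial move is never pending, so (ii) is vacuous. Therefore $\sigma\mapsto\sigma^\circ$ is a bijection
$$\mathcal B^\bullet({\uparrow}N,A)\cong\mathcal B^-(N,A^\circ). \tag{5}$$
In particular, $\uparrow$ becomes a functor by $({\uparrow}f)^\circ=f$. The bijection is natural because $(-)^\circ$ is a functor. Moreover, ${\uparrow}N\odot{\uparrow}N'={\uparrow}(N\otimes N')$, and $\uparrow$ is strong symmetric monoidal, again by faithfulness of $(-)^\circ$.

Thus $\uparrow$ is an affine modality on $\mathcal B^\bullet$, with comonad $!_w$. Composing (5) with the adjunction of Section 4 gives an exponential modality $\mathcal M\to\mathcal B^\bullet$, with comonad $!_e$.

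## 6. Proof of the theorem

**Part 1.** The symmetric monoidal structure lifts to families componentwise, using the cartesian product of index sets. By (1), disjoint union of families is a coproduct, and the empty family is initial. The canonical distributivity maps, including the nullary one, are bijections of index sets with identity components. So they are isomorphisms.

**Part 2.** A strong symmetric monoidal functor lifts componentwise. An adjunction lifts by applying its bijection to each term of (1). Formula (1) also shows that the singleton family on a terminal object is terminal. For the cartesian category $\mathcal M$,
$$\prod_i\coprod_{j,k}\mathcal M(X_i,Y_j\times Z_k)\ \cong\ \Big(\prod_i\coprod_j\mathcal M(X_i,Y_j)\Big)\times\Big(\prod_i\coprod_k\mathcal M(X_i,Z_k)\Big),$$
so the lifted tensor is a cartesian product. Both modalities of Section 5 therefore lift to $\mathcal F$.

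**Part 3.** For a pointed game $X$, let $K(X)=\mathcal B(X,1)$, the set of well-bracketed strategies on $X^*$. For a family, let $K(X)=\prod_iK(X_i)$. Precomposition makes $K$ a contravariant functor on $\mathcal F$. We claim that
$$\mathcal F(X,\neg Y)\cong K(X\odot Y),\quad\text{naturally in }X. \tag{6}$$
Both sides are products over the members of $X$, so it suffices to treat a single pointed game $X$, with initial move $x$.

Every nonempty play of a transverse strategy $\sigma$ on $X^*\otimes\neg Y$ begins with $x\nu$. At that point the only available O-moves are the initial moves $y_j$ of the games $Y_j^*$. Hence the formula
$$\sigma_j=\{\varepsilon\}\cup\{\langle x,y_j\rangle\,s:\ x\,\nu\,y_j\,s\in\sigma\}$$
gives a bijection between transverse strategies $\sigma$ and families of strategies $\sigma_j$ on $(X\odot Y_j)^*$.

The play $x\nu$ passes the test of Lemma 1, because $\nu$ is pending. In $x\,\nu\,y_j\,s$, the move $\nu$ is no longer pending. The O-move $\langle x,y_j\rangle$ is pending in $\langle x,y_j\rangle s$ exactly when one of the O-moves $x,y_j$ is pending in $x\,\nu\,y_j\,s$. The pending moves within $s$ are the same in both plays. So the two plays pass or fail together, and $\sigma$ is well-bracketed exactly when every $\sigma_j$ is.

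For naturality, let $\rho:X'\to X$. Compare a run for $\rho;\sigma$ after the opening $x'\,x\,\nu\,y_j$ with a run for $(\rho\odot\mathrm{id});\sigma_j$ after the opening $\langle x',y_j\rangle\langle x,y_j\rangle$. Both continue with $\rho^\circ$ interacting with the same remainder of $\sigma$, which is active. The only difference is that, in the second run, a copycat doubles the moves of $Y_j^\circ$. Thus $(\rho;\sigma)_j=(\rho\odot\mathrm{id});\sigma_j$, proving (6).

By the Yoneda lemma, $\neg$ extends uniquely to a contravariant functor for which (6) is also natural in $Y$. The associator now gives natural bijections
$$\mathcal F(X\odot Y,\neg Z)\cong K((X\odot Y)\odot Z)\cong K(X\odot(Y\odot Z))\cong\mathcal F(X,\neg(Y\odot Z)).$$
This completes the proof. ∎

## 7. Complements

The following related statements of [1] are not needed for the theorem, but follow quickly.

**$\mathcal B$ is compact closed.** Read copycat as a morphism $1\to A^*\otimes A$ and as a morphism $A\otimes A^*\to1$. Each triangle equation says that a chain of copycats has copycat as its value. This follows from Lemma 2.

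**$!A$ is the cofree commutative comonoid on $A$ in all of $\mathcal B$.** First, every commutative comonoid $C$ is negative. Otherwise O has an initial move $c$ in $C^*$. The counit law $\delta_2;(\delta_0\otimes\mathrm{id})=\mathrm{id}$ forces $\delta_2$ to answer $c$ in one of its two target factors. By commutativity it also answers in the other, contradicting determinism.

Now let $A^-$ be $A$ without the plays that begin with P. Then $!A={!(A^-)}$, and $\mathcal B(C,A)=\mathcal B(C,A^-)$ for negative $C$. So Lemma 4 applies.

**Singleton families have fixpoints.** Let $C\in\mathcal M$ be an object of parameters and let $A$ be pointed. By (5), a morphism ${\uparrow}C\odot{!_eA}\to A$ is a morphism $f:C\otimes{!(A^\circ)}\to A^\circ$.

The set $\mathcal B^-(C,A^\circ)$ has least element $\{\varepsilon\}$ and is closed under increasing unions. The map $y\mapsto\delta_2;(\mathrm{id}\otimes y^\dagger);f$ is monotone. It preserves increasing unions, because each play of the result is witnessed by finitely many plays of $y$. The union of its iterates from $\{\varepsilon\}$ is therefore its least fixpoint.
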